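\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Quantization of the Hitchin base and the double gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\U}{{\mathsf U}}
\newcommand{\e}{\epsilon}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantization of the space of spectral curves}

Let $C$ be a smooth projective curve of genus $g_C\ge 2$, and let
$$\BB=\oplus_{i=1}^r H^0(C,K_C^{i})$$
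be the Hitchin base for $GL(r)$. Its points are the compact curves $\Sigma\subset T^*C$ of degree $r$ over $C$. Smooth curves form the complement $\BB_0$ of the discriminant $\Delta$, and those with simple ramification form an open subset $\BB_1\subset\BB_0$. The periods of the Liouville form embed $\BB_0$ locally into $H^1(\Sigma,\C)$ as a Lagrangian cone.

The main geometric result of Kontsevich and Soibelman [KoSo] is that the wave function of a quantum Airy structure, computed by the topological recursion (TR) of [EynOr], quantizes $\BB_1$. They prove it for curves in any good foliated Poisson surface. In affine Darboux coordinates a quantization is a formal expression
$$\psi=\exp\Big(\sum_{g\ge 0}\hbar^{g-1}F_g\Big),$$
on which changes of coordinates act by formal Fourier transforms. This is the invariant form of the Holomorphic Anomaly Equation (HAE).

Their theorem produces one quantization on an open part of $\BB$. There are many others, since the HAE leaves a function undetermined in every genus. The behavior of $\psi$ near $\Delta$ is raised as a problem in [KoSo, Section 9.1]. We show that this behavior determines the quantization, and we construct and classify all quantizations which behave in a similar way. They form a line, and TR gives one of its points.

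\subsection{Wave function near the discriminant}

Near a curve with one node let $a=\frac{1}{2\pi i}\oint y\,dx$ be the period over the vanishing cycle. In suitable coordinates $F_0$ differs from $\frac12a^2\log a$ by a holomorphic function. We call a quantization {\it factorized} if near every such curve $\psi$ is the product of a formal function of $a$ alone and a wave function which is regular at $a=0$. We call it {\it conical} if $dF_g$ has weight $2-2g$ under rescaling of the cotangent fibers. Precise definitions are in Section 2.

For $\beta\in\C^*$ put $\hbar=\beta\e^2$ and
\begin{equation}\label{G}
\G_\beta(a)=\frac{\partial_a^2}{4\sinh(\e\partial_a/2)\,\sinh(\beta\e\partial_a/2)}\Big(\frac12a^2\log a\Big).
\end{equation}
Up to sign and a quadratic polynomial, this is the asymptotic series of the logarithm of the Barnes double gamma function. Up to a constant it equals
$$\frac{a^2\log a}{2\hbar}+c_1(\beta)\log a+\sum_{g\ge2}c_g(\beta)\,\hbar^{g-1}a^{2-2g}.$$
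The sequence $c(\beta)=(c_g(\beta))_{g\ge1}$ depends only on $\beta+\beta^{-1}$, and
$$c_1(\beta)=-\frac{\beta+\beta^{-1}}{24},\qquad c_g(1)=\frac{B_{2g}}{2g(2g-2)}\quad(g\ge2),$$
where $B_{2g}$ are the Bernoulli numbers.

\begin{thm}\label{main}
Let $g_C\ge2$, $r\ge2$ and $(g_C,r)\ne(2,2)$.

a) For every $\beta\in\C^*$ there is exactly one conical quantization of $\BB_0$ whose wave function near each curve with one node is $\exp\G_\beta(a)$ times a regular one.

b) Every conical factorized quantization of $\BB_0$ is one of these. Hence such quantizations form an affine line with coordinate $\beta+\beta^{-1}$.

c) For $\beta=1$ the restriction to $\BB_1$ is the quantization of [KoSo].
\end{thm}

So the quantization given by TR can be recovered from the classical periods and the single number $c_1=-1/12$. Part b) assumes nothing about the singular factor: the Bernoulli numbers are forced.

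\subsection{Quantization without spectral curves}

Parts a) and b) come from a more general result, Theorem \ref{global}, in which curves do not appear. It applies to families of local Lagrangian embeddings whose degenerations in codimension at most two are modeled on one node, two nodes or a cusp.

The idea is as follows. Once $F_1,\dots,F_{g-1}$ are known, finding $F_g$ with a prescribed singularity along $\Delta$ is a Mittag-Leffler problem. Subsets of codimension three do not affect the first cohomology of the structure sheaf, and local solutions at nodal curves are easy to write down. Thus the only local obstruction sits at the cusp, i.e. in the family $y^2=x^3+tx+u$.

There the problem is overdetermined. In genus $g$ it imposes $2g-2$ conditions on a modular form of weight $14(g-1)$, and such forms depend on about $7g/6$ parameters. We solve it in all genera at once, using the monodromy of a Schr\"odinger equation whose coefficients $t$ and $u$ do not commute. A positivity property of the periods then excludes all other singular factors.

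\subsection{Earlier work}

The singularity $\G_1$ was predicted in [GhVa]. It is used under the name of ``gap condition'' to fix the ambiguity in the HAE (see [HuKl1], [HKR]), and $\G_\beta$ plays the same role for the refined topological string (see [KrWa], [HuKl2]). The idea that the gap should determine the solution comes from these papers, where particular families are solved genus by genus.

For $\beta=1$ the gap property of TR is proved in [IILZ] for the Weierstrass family, and in [FCCZ] for mirror curves along the smooth part of the conifold divisor. Regularity of TR under collisions of ramification points is known from [BBCKS] and [ABDKS]. Our proof of part c) extends these statements to the setting of [KoSo]. Like [FCCZ], it relies on a comparison with the Gaussian curve.

The main new results are the existence for all $\beta$ and the classification in b). As far as we know, neither was available even for the Weierstrass family. The Schr\"odinger equation which we use appears in [ACDKV] and, for $\beta=1$, in [Iw]. Treating its monodromy as an operator on wave functions follows the construction of loop operators in [AGGTV].

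\subsection{Contents of the paper}

Section 2 contains the definitions. In Section 3 we quantize the cusp and prove the rigidity lemma. The general existence and uniqueness theorem is proved in Section 4. In Section 5 we check its hypotheses for the Hitchin base and compare with TR. Section 6 states what remains open.

\section{Quantizations with a gap}

\subsection{Reminder: quantization of local Lagrangian embeddings}\label{reminder}

Let $H$ be an affine symplectic space, and let $\WW_H$ be the sheaf $\OO_H[[\hbar]]$ with the Moyal product. In affine Darboux coordinates the symplectic form is $\sum dp_i\wedge dq_i$, and $[p_i,q_j]=\hbar\delta_{ij}$.

A {\bf period structure} on a complex manifold $X$ is a system of local Lagrangian embeddings $X\to H$ related on overlaps by a cocycle of affine symplectic maps. This is the tuple $(X,{\mathcal H},\langle\bullet,\bullet\rangle,\nabla,\phi)$ of [KoSo, Section 7.3]. A {\bf quantization} is a compatible system of left ideals $J\subset\WW_H$, defined near the images of $X$, such that $\WW_H/J$ is a flat deformation of $\OO_X$.

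A {\it chart} is a system of affine Darboux coordinates in which the $q_i$ restrict to local coordinates on $X$. In a chart $J$ has unique generators of the form $p_i-\theta_i(q,\hbar)$. Flatness means that they commute, so $\theta_i=\partial_i\sum_g\hbar^gF_g$. Thus $J$ is the annihilator of $\psi$, and it is determined by the closed forms $dF_g$, $g\ge1$. Passing to Taylor expansions we recover Definition 7.3.1 of [KoSo].

A quantization {\it of order $g$} is the same structure modulo $\hbar^{g+1}$. In a chart it is given by $dF_1,\dots,dF_g$. For a local function $f$ on $H$, conjugation by the unit $\exp(\hbar^{g-1}f)$ preserves $dF_1,\dots,dF_{g-1}$ and adds $df_{|X}$ to $dF_g$, in every chart. Hence the extensions from order $g-1$ to order $g$ form a torsor over the sheaf $\Omega^1_{cl}$ of closed holomorphic $1$-forms.

Every germ of a symplectomorphism of an affine symplectic space $W$ lifts to an isomorphism of the sheaves $\WW_W$. Indeed, up to an affine map it is the flow of a time-dependent Hamiltonian $h$, and one integrates the derivation $\hbar^{-1}[h,\cdot\,]$. The lift is a pull-back composed with a series of differential operators. It therefore extends to $\WW_{\C^2\times W}$, acting trivially on the first factor.

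For families of curves we use the Darboux coordinates
$$a=\frac1{2\pi i}\oint_Ay\,dx,\qquad b=\oint_By\,dx,\qquad A\cdot B=1,$$
with $[b,a]=\hbar$. The opposite sign of the symplectic form would replace $\hbar$ by $-\hbar$. For the Weierstrass family
\begin{equation}\label{E}
E:\ y^2=x^3+tx+u,\qquad \delta=4t^3+27u^2,
\end{equation}
the Legendre relation reads
\begin{equation}\label{Legendre}
da\wedge db=du\wedge dt.
\end{equation}

\subsection{Three types of singular points}

Let $\BB$ be a complex manifold of dimension $n$, let $\Delta\subset\BB$ be a hypersurface, and suppose that $\BB-\Delta$ carries a period structure.

\begin{defn}
A point of $\Delta$ has {\bf type $A_1^k$} if on a neighborhood $U$ the multivalued period map has the form
$$(a_1,b_1,\dots,a_k,b_k,w):U-\Delta\to\C^{2k}\times W,$$
where $(a_j,\,b_j-a_j\log a_j,\,w)$ extends to a holomorphic embedding of $U$, the $da_j$ are independent, $\Delta=\{a_1\cdots a_k=0\}$, and the monodromy around $a_j=0$ is $b_j\mapsto b_j+2\pi i\,a_j$.

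It has {\bf type $A_2$} if there are coordinates $(t,u,s_1,\dots,s_{n-2})$ centered at it such that $\Delta=\{\delta=0\}$ and the period map is $(a,b,w):U-\Delta\to\C^2\times W$. Here $a,b$ are the periods of (\ref{E}), the monodromy is trivial on $W$, and $w:U\to W$ is a holomorphic embedding.

The period structure is {\bf tame} if every point of $\Delta$ has type $A_1$, $A_1^2$ or $A_2$, except for a closed analytic subset of codimension $\ge3$ in $\BB$.
\end{defn}

At a point of type $A_1^k$ the extended embedding is Lagrangian, so $w$ immerses $\{a_1=\dots=a_k=0\}$ into $W$ as a Lagrangian submanifold. We can therefore choose affine Darboux coordinates $(q,p)$ on $W$ such that $(a_j,q)$ are coordinates on $U$. We call such a chart {\it adapted}. In an adapted chart the monodromy multiplies $\psi$ by $\exp(\pi i a_j^2/\hbar)$. Hence a quantization of $U-\Delta$ is an arbitrary sequence of single-valued closed forms $dF_g$, $g\ge1$.

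\subsection{Gap condition}

Consider a series $G=\frac{1}{2\hbar}a^2\log a+\sum_{g\ge1}\hbar^{g-1}G_g(a)$, where the forms $dG_g$ are holomorphic on a punctured disc.

\begin{defn}
A quantization has {\bf singular part} $G$ at a point of type $A_1$ if in an adapted chart all forms $d(F_g-G_g(a))$, $g\ge1$, extend holomorphically to this point. It is {\bf factorized} if it has some singular part at each point of type $A_1$. It has {\bf gap} $c=(c_g)_{g\ge1}$ if at all these points one can take
$$G_1=c_1\log a,\qquad G_g=c_g\,a^{2-2g}\quad(g\ge2).$$
\end{defn}

The same terms apply to quantizations of finite order. By the Hartogs theorem it suffices to check the gap outside a subset of codimension two.

\begin{lmm}\label{invariance}
These conditions do not depend on the adapted chart. They are preserved by the isomorphisms of $\WW_{\C^2\times W}$ which come from lifts of local symplectomorphisms of $W$, and by conjugation with units of $\WW_W$.
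\end{lmm}

{\it Proof.} The monodromy around $\Delta$ determines the affine function $a$ on $H$ up to sign, and the sign does not affect the gap. Conjugation by $\exp(-G(a))$ is a local isomorphism of $\WW_H$ over $a\ne0$, which is defined in terms of this affine function alone. It covers the symplectomorphism $b\mapsto b-a\log a-a/2$, which turns the period map into a Lagrangian embedding of all of $U$. The ideal $J$ has singular part $G$ exactly when the conjugated ideal extends to a quantization of this embedding. This property does not refer to a chart. Finally, the conjugation involves only the variables $a,b$, so it commutes with isomorphisms acting on $W$. $\blacksquare$

\section{Quantization of the cusp}

\subsection{Non-commutative Riccati equation}

By (\ref{Legendre}) the map $(a,b,t,u)$ defines a period structure on $\{\delta\ne0\}\subset\C^2$. Here $W$ is the $(t,u)$-plane, with $[u,t]=\hbar$. By the Picard--Lefschetz formula the nonzero points of $\{\delta=0\}$ have type $A_1$. We call them {\it nodal points}. If $A$ is the vanishing cycle, then $(a,t)$ is an adapted chart.

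\begin{thm}\label{cusp}
For every $\beta\in\C^*$ this period structure has a quantization with gap $c(\beta)$.
\end{thm}

The proof occupies Sections 3.1--3.4. We put $\hbar=\beta\e^2$ and give $x,y,t,u,\e$ the weights $2,3,4,6,5$.

Let $\A$ be $\WW_W$ with scalars extended to $\C[[\e]]$. Since $[\A,\A]\subset\e^2\A$, the Lie algebra $\e^{-1}\A$ is pronilpotent. Let $\GG$ be the corresponding group. The exponential is formal here, so it is a bijection. We call the elements $\exp(c)$, $c\in\C$, {\it constants}.

A {\it WKB function} is a formal expression
$$Z=\exp\Big(F_0(t)/\hbar+\sum_{k\ge-1}\e^kf_k(t)\Big)$$
with holomorphic coefficients, which may depend on parameters. Sections of $\A$ defined near the graph $u=F_0'(t)$ act on $\OO[[\e]]\,Z$, with $u$ acting as $\hbar\partial_t$. For $X\in\e^{-1}\A$ the equation $\partial_s\log Z=Z^{-1}XZ$ expresses $\partial_sf_k$ through the $f_j$ with $j<k$. So its solution is polynomial in $s$ in every order. This defines an action of $\GG$ on WKB functions with a given $F_0$, and shows that
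\begin{equation}\label{fixed}
\exp(X)\,Z=Z\quad\Longrightarrow\quad XZ=0.
\end{equation}
If $XZ=0$, then the leading coefficient of $X$ vanishes on the graph of $F_0'$. Hence an element of $\GG$ which fixes one WKB function for every $F_0$ is trivial.

We study the equation
\begin{equation}\label{PDE}
(\e^2\partial_x^2-x^3-tx-\hbar\partial_t)\,\Psi=0.
\end{equation}
The Riccati equation $\e\,\partial_xY+Y^2=x^3+tx+u$, with the square taken in $\A$, has a unique solution $Y=y+O(\e)$. It has weight $3$, and its coefficients are polynomials in $x,t,y^{\pm1}$. The operator in (\ref{PDE}) equals $(\e\partial_x+Y)(\e\partial_x-Y)$.

Let $\Psi$ be a WKB solution with $\e\partial_x\log\Psi=y+O(\e)$. The first factor acts on $\OO[[\e]]\Psi$ as $2y+O(\e)$, so it is injective. Therefore $\Psi$ is horizontal for the $\GG$-connection
\begin{equation}\label{conn}
d-\e^{-1}Y\,dx .
\end{equation}
This connection is defined on the curve $E^\circ$, obtained from $E$ by removing infinity and the three turning points $y=0$.

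Near infinity put $x=z^{-2}$, $y\sim z^{-3}$. By homogeneity
$$\e^{-1}Y\,dx=-2\e^{-1}z^{-6}\big(1+\tfrac12tz^4+\dots\big)\,dz,$$
where the bracket is a power series in $tz^4$, $\e z^5$ and $uz^6$. The gauge transformation by $\exp((\frac25z^{-5}+tz^{-1})/\e)$ removes the two displayed terms and replaces $uz^6$ by $uz^6+\beta\e z^5$. Of the remaining monomials only $\e z^5$ produces a pole, namely $\kappa\,dz/z$ with $\kappa\in\C$. So (\ref{conn}) has a distinguished horizontal section
\begin{equation}\label{U}
\U=\exp\Big(\frac{\frac25z^{-5}+tz^{-1}}{\e}+\kappa\log z\Big)\,\Phi(z),
\end{equation}
where $\Phi$ is a holomorphic $\GG$-valued function with $\Phi(0)=1$. In particular the monodromy around infinity is a constant. Every WKB solution as above equals $\U Z$ for a unique WKB function $Z$ independent of $x$.

\subsection{Local solutions}

We consider two situations.

(T) A function $F_0(t)$ is given, $u=F_0'(t)$, and $x$ is close to a simple zero of $x^3+tx+u$. We put $R=\zeta$.

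(N) The point $(t,u)$ is close to a nodal point, and $x$ is close to the double zero. We regard $u$ as a holomorphic function of $t$ and of the vanishing period $a$, which is a parameter. We put $R=\zeta^2/4-a$.

In both cases there is a local coordinate $\zeta$, holomorphic in $x$ and the parameters, such that
$$(x^3+tx+u)\,dx^2=R\,d\zeta^2.$$
This is the versal deformation of a simple or double zero of a quadratic differential (see [HuMa]). Define $\eta$ by $y\,dx=\eta\,d\zeta$, so that $\eta^2=R$.

In case (N) we also use $\lambda=\zeta/2+\eta$ and $\mu=\zeta/2-\eta$. The curve becomes the annulus $\lambda\mu=a$, and $\eta\,d\zeta=a\,d\mu/\mu$ up to an exact form. So the parameter $a$ in $R$ is indeed the period over the circle $A=\{|\mu|=const\}$.

\begin{lmm}\label{local}
There are a WKB function $Z^\circ$ with $\hbar\partial_t\log Z^\circ=u+O(\e)$, and power series $f_1,f_2$ in $\e$ with holomorphic coefficients, such that
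$$\Psi=Z^\circ\cdot(f_1\varphi+f_2\,\e\varphi')$$
solves (\ref{PDE}) whenever $\varphi$ is independent of $t$ and $\e^2\varphi''=R\varphi$. The leading term of $f_1+f_2\eta$ has no zeros. In case (N) the coefficients of $f_1$, $f_2$ and $\log Z^\circ$ are holomorphic at $a=0$.
\end{lmm}

{\it Proof.} Write $\Psi=Z^\circ\chi$ and $\hbar\partial_t\log Z^\circ=u+\e v$, where $v=\sum_{j\ge0}\e^jv_j$ does not depend on $x$. In the coordinates $(\zeta,t)$ the equation becomes
\begin{equation}\label{transport}
\e^{-1}(\e^2\partial_\zeta^2-R)\chi=\zeta_x^{-2}\big(v+(\beta\zeta_t-\zeta_{xx})\,\e\partial_\zeta+\beta\e\partial_t\big)\chi.
\end{equation}
Both sides preserve the module of expressions $f_1\varphi+f_2\,\e\varphi'$. We identify such an expression with the function $h=f_1+f_2\eta$. Modulo $\e$ the left side acts as the vector field $\xi=2\eta\partial_\zeta+R'\partial_\eta$, and the right side as multiplication by a holomorphic function. For $h=\sum\e^jh_j$ the equation (\ref{transport}) is thus a sequence of equations
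$$\xi(\log h_0)=\zeta_x^{-2}v_0+k_0,\qquad \xi(h_j/h_0)=\zeta_x^{-2}v_j+k_j\quad(j\ge1),$$
where $k_j$ is holomorphic and is determined by the previous steps.

In case (T) we have $\xi=\partial_\eta$ in the coordinate $\eta$. The equations are solvable with $v=0$.

In case (N) we work with holomorphic functions of $(\lambda,\mu,t)$ on a fixed polydisc symmetric in $\lambda$ and $\mu$. Here $\xi=\lambda\partial_\lambda-\mu\partial_\mu$. A function lies in the image of $\xi$ exactly when its average over the rotations $(e^{i\theta}\lambda,e^{-i\theta}\mu)$ vanishes. Averages are holomorphic functions of $(a,t)$, and the average of $\zeta_x^{-2}$ has no zeros on a small polydisc. So at each step there is a unique holomorphic $v_j(a,t)$ for which the equation is solvable. $\blacksquare$

\subsection{Quantum periods}

For a loop $\gamma\subset E^\circ$ based near infinity, let $\U M_\gamma$ be the continuation of $\U$ along $\gamma$. Then $M_\gamma$ is a local section of $\GG$ on $\{\delta\ne0\}$.

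\begin{prp}\label{periods}
There is a homomorphism of sheaves $H_1(E,\Z)\to\WW_W$, $\gamma\mapsto\widehat\pi_\gamma$, such that
$$\log M_\gamma-\widehat\pi_\gamma/\e\in\C,\qquad \widehat\pi_\gamma=\oint_\gamma y\,dx+O(\hbar).$$
If $A\cdot B=1$, then $\widehat a=\widehat\pi_A/2\pi i$ and $\widehat b=\widehat\pi_B$ satisfy $[\widehat a,\widehat b]=\hbar$.
\end{prp}

{\it Proof.} Apply Lemma \ref{local} in case (T) to the WKB solution of the Airy equation
$$\varphi=\eta^{-1/2}\exp\Big(\frac{2\eta^3}{3\e}+\sum_{k\ge1}const\cdot\e^k\eta^{-3k}\Big).$$
For every $F_0$ we get a WKB solution of (\ref{PDE}) whose logarithm changes by $-\pi i$ around the turning point. By the observation after (\ref{fixed}), the monodromy around the turning point is the constant $\exp(-\pi i)$.

Thus all four punctures have constant monodromy, and modulo constants $M_\gamma$ depends only on the class of $\gamma$ in $\pi_1(E)=H_1(E,\Z)$. It follows that $Ad(M_\gamma)$ changes $\log M_{\gamma'}$ by a complex number. Taking the logarithm of $Ad(M_\gamma)$ we get
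$$[\log M_\gamma,\log M_{\gamma'}]\in\C.$$
By the Campbell--Hausdorff formula, $\log M_\gamma$ is then additive in $\gamma$ modulo $\C$.

The substitution $(y,\e)\mapsto(-y,-\e)$ preserves $\hbar$ and the connection (\ref{conn}), and it multiplies (\ref{U}) by a constant. It acts on $H_1(E,\Z)$ by $-1$. Hence $\log M_\gamma$ is odd in $\e$ modulo $\C$. We define $\widehat\pi_\gamma/\e$ to be its odd part. It is additive in $\gamma$, depends only on the homology class and involves no choices. Its leading term is $\oint_\gamma y\,dx/\e$.

Finally, $[\widehat a,\widehat b]\in\C\,\e^2$, so this commutator equals its leading term. By (\ref{Legendre}) the leading term is $\hbar$. $\blacksquare$

Let $J\subset\WW_{\C^2\times W}$ be the left ideal generated by $\widehat a-a$ and $\widehat b-b$, where now $a,b$ are the linear coordinates on $\C^2$. The generators commute, because $[a,b]=-\hbar$. Their symbols cut out our Lagrangian transversally. So $J$ is a quantization. The span of the generators does not depend on the basis $(A,B)$, hence $J$ is defined on the whole of $\{\delta\ne0\}$. Its wave function $\psi(t,a)$ satisfies
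\begin{equation}\label{psi}
\widehat a\,\psi=a\,\psi,\qquad \widehat b\,\psi=\hbar\partial_a\psi,
\end{equation}
and $\log\psi$ contains only even powers of $\e$.

\subsection{The singular factor}

We are now in case (N). A series in $\e$ is called {\it regular} if its coefficients are holomorphic at $a=0$. A WKB function is called regular if its logarithm is.

The equation $\e^2\varphi''=(\zeta^2/4-a)\varphi$ has WKB solutions on the curve $\lambda\mu=a$ with $\e\varphi'/\varphi=\eta+O(\e)$. We normalize two of them, $\varphi_+$ at $\lambda=\infty$ and $\varphi_-$ at $\mu=\infty$, by
$$\log\varphi_\pm=\pm\frac{\zeta^2}{4\e}-\Big(\frac12\pm\frac a\e\Big)\log\zeta+O(\zeta^{-2}).$$
Each coefficient of the remainder is a power series in $a/\zeta^2$ times a power of $\zeta$. So $\varphi_+$ is regular near a fixed circle $|\lambda|=const$, and $\varphi_-$ is regular near a fixed circle $|\mu|=const$. We call these circles the ends of the annulus.

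Continuing across the annulus we get $\varphi_-=V(a)\varphi_+$. The operator $\e\partial_\zeta+\zeta/2$ sends solutions with parameter $a$ to solutions with parameter $a-\e$. Comparing normalizations, it sends $\varphi_+(a)$ to $\varphi_+(a-\e)$, and $\varphi_-(a)$ to $(a-\e/2)\varphi_-(a-\e)$. So we recover the classical relation $V(a)=(a-\e/2)V(a-\e)$, up to the choice of branches of logarithms. By (\ref{G}) it gives
\begin{equation}\label{V}
\log V(a)=\G_\beta(a+\beta\e/2)-\G_\beta(a-\beta\e/2)+\text{regular}.
\end{equation}

Let $\Psi_\pm$ be the solutions of (\ref{PDE}) which Lemma \ref{local} associates with $\varphi_\pm$. They are regular at the respective ends, and $\Psi_-=V\Psi_+$. Join infinity to the two ends by paths which stay away from the annulus and from the third turning point. Along these paths $\U$ is holomorphic in $(t,u)$ at the nodal point. Hence
$$\Psi_\pm=\U Z_\pm$$
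with regular WKB functions $Z_\pm(t,a)$.

Let $A$ be the $\mu$-end, connected to the base point by its path. Let $B$ go from infinity to the $\mu$-end, cross the annulus, and return from the $\lambda$-end. Then
\begin{equation}\label{mono}
M_AZ_-=\exp(2\pi i\,a/\e-\pi i)\,Z_-,\qquad M_BZ_-=V(a)\,Z_+.
\end{equation}
To leading order the second equation says that $\oint_By\,dx-a\log a$ is holomorphic, so $A\cdot B=1$.

By (\ref{fixed}) and Proposition \ref{periods}, the first equation implies $\widehat aZ_-=(a+\nu\e)Z_-$ for some $\nu\in\C$. Since $\partial a/\partial u\ne0$, this eigenvalue equation determines $\partial_t\log Z_-$ order by order. Comparing with (\ref{psi}) we obtain, for $a\ne0$,
$$Z_-(t,a)=e^{-K(a)}\,\psi(t,a+\nu\e),$$
where the series $K$ does not depend on $t$.

By (\ref{psi}) the element $M_B$ acts on $\psi$ as a constant times the shift $a\mapsto a+\beta\e$. Therefore
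$$M_BZ_-=const\cdot e^{K(a+\beta\e)-K(a)}\,Z_-(t,a+\beta\e).$$
We compare this with (\ref{mono}) and (\ref{V}). A series in $\e$ whose difference with step $\beta\e$ is regular is itself regular, by induction on the order. Hence $K(a)-\G_\beta(a-\beta\e/2)$ is regular, and
$$\log\psi=\G_\beta(a+\nu'\e)+\text{regular},\qquad\nu'=-\nu-\beta/2.$$
The coefficient of $\e^{-1}$ vanishes on the left. On the right it is $\nu'\beta^{-1}a\log a$ plus a holomorphic function. So $\nu'=0$, and Theorem \ref{cusp} is proved. $\blacksquare$

\subsection{Rigidity}

\begin{lmm}\label{rigid}
Let $m\ge2$ be even. There is no $f\in\C[t,u,\delta^{-1}]$ of weight $-5m$ such that $f-a^{-m}$ is holomorphic at the nodal points.
\end{lmm}

{\it Proof.} Suppose that $f$ exists, and fix $t$ with $4t^3=-27$. Then $f$ is a rational function of $u$ with poles only at $u=\pm1$. Homogeneity gives
$$f(-u)=(-1)^{m/2}f(u),\qquad f=O(|u|^{-5m/6})\quad(u\to\infty).$$
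Let $j\in\{0,1\}$ have the parity of $m/2+1$. The form $u^jf\,du$ is invariant under $u\mapsto-u$. It has no residue at infinity, because $j+1<5m/6$. Hence both of its finite residues vanish:
\begin{equation}\label{res}
Res_{u=-1}\,u^j\,a(u)^{-m}\,du=0,
\end{equation}
where $a(u)$ is the period vanishing at $u=-1$. We will show that this is false.

The Picard--Fuchs equation is $(u^2-1)a''+\frac5{36}a=0$. So, up to a constant factor which we ignore,
$$a=v\cdot{}_2F_1(\tfrac16,\tfrac56;2;v),\qquad v=(1+u)/2.$$
By Euler's formula the second factor is an average of $(1-sv)^{-1/6}$ over a positive measure on $0\le s\le 1$. Thus $u=-1$ is the only zero of $a$ in $\C-[1,\infty)$, and $a(1)>0$.

For $u>1$ the equation has the solutions
$$y_1=u^{5/6}\,{}_2F_1(-\tfrac5{12},\tfrac1{12};\tfrac23;u^{-2}),\qquad y_2=u^{1/6}\,{}_2F_1(-\tfrac1{12},\tfrac5{12};\tfrac43;u^{-2}).$$
In both series all coefficients except the first are negative, and the values at $u=1$ are positive by Gauss's formula. So $u^{-1/6}y_1$ and $u^{-1/6}y_2$ are positive increasing functions.

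For $u<-1$ the function $a$ is a real linear combination of $y_1(-u)$ and $y_2(-u)$. Continuing through the upper half-plane, we obtain
$$a(u+i0)=e^{i\pi/6}Y_1+e^{-i\pi/6}Y_2\qquad(u\ge1),$$
where $Y_k$ is a real multiple of $y_k$. The condition $a(1)>0$ forces $Y_1(1)=Y_2(1)>0$. In particular $|a|$ grows like $|u|^{5/6}$.

Write $a(u+i0)=\rho e^{i\theta}$. Then $\rho^2=Y_1^2+Y_1Y_2+Y_2^2$, so $u^{-1/6}\rho$ is increasing. The Wronskian $\rho^2\,d\theta/du$ is constant, so $\theta$ increases from $0$ to $\pi/6$. We now move the contour in (\ref{res}) onto the cut $[1,\infty)$. The residue becomes a nonzero multiple of
$$\int_1^\infty u^j\rho^{-m}\sin(m\theta)\,du=const\cdot\int_0^{\pi/6}u^j\rho^{2-m}\sin(m\theta)\,d\theta.$$
For $m\le6$ the integrand is positive. For $m\ge8$ the function $u^j\rho^{2-m}$ is positive and strictly decreasing, so its integral against $\sin(m\theta)$ is again positive. This contradicts (\ref{res}). $\blacksquare$

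\section{Existence and uniqueness}

\subsection{Local theory}

We return to a period structure on $\BB-\Delta$. A quantization {\it near} a point of $\BB$ means a quantization of $U-\Delta$ for some neighborhood $U$ of this point.

\begin{prp}\label{extend}
Consider a point which lies off $\Delta$ or has type $A_1$, $A_1^2$ or $A_2$.

1) Every quantization of finite order $g\ge0$ with gap $c(\beta)$ near this point extends to a quantization with gap $c(\beta)$.

2) If the point has type $A_2$ and some quantization near it has gap $c$, then $c=c(\beta)$ for some $\beta\in\C^*$.
\end{prp}

{\it Proof.} 1) Off $\Delta$ there is nothing to prove. At a point of type $A_1^k$ we take an adapted chart and define the missing terms as $F_l=\sum_jG_l(a_j)$.

Let the point have type $A_2$. The period map is Lagrangian, so by (\ref{Legendre}) the symplectic form of $W$ pulls back under $w$ to $du\wedge dt$. By the relative Darboux theorem, a neighborhood in $W$ is symplectomorphic to a neighborhood in $T^*\C\times T^*\C^{n-2}$ in such a way that $w$ becomes $(t,u;s,0)$. In this model we take the wave function of Theorem \ref{cusp}, independent of $s$. We transport its ideal by a lift of the symplectomorphism. The lift commutes with the monodromy, which acts only on $\C^2$. By Lemma \ref{invariance} we obtain a quantization $J$ with gap $c(\beta)$.

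Suppose that $J$ agrees with the given quantization to order $l-1<g$. In order $l$ they differ by a closed $1$-form on $U-\Delta$. The form extends across the points of type $A_1$, hence to $U$ by the Hartogs theorem. So locally it equals $df$. Since $w$ is an embedding, $f$ extends to a function on a neighborhood in $W$. Conjugation by $\exp(\hbar^{l-1}f)\in\WW_W$ preserves the gap and achieves agreement to order $l$. After $g$ such steps we are done.

2) Choose $\beta$ with $c_1(\beta)=c_1$. Suppose that $g\ge2$ is the first index with $c_g\ne c_g(\beta)$, and put $m=2g-2$. By 1) there is a quantization with gap $c(\beta)$ which agrees with the given one to order $g-1$. In order $g$ they differ by a $1$-form whose polar part along $\Delta$ is a nonzero multiple of $d(a^{-m})$.

Restrict this form to $s=0$. It is meromorphic at the origin of the $(t,u)$-plane by the Hartogs theorem. Since $a$ has weight $5$, the homogeneous component of weight $-5m$ has the same polar part. Contracting this component with the Euler vector field, we get a nonzero multiple of a function forbidden by Lemma \ref{rigid}. $\blacksquare$

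\subsection{Global theory}

We say that the period structure is {\bf conical} if $\BB=\C^n$ carries a linear $\C^*$-action with positive weights preserving $\Delta$, the transition maps are linear, and the period map is homogeneous of some weight $N>0$. A quantization is then called conical if in linear charts $dF_g$ has weight $N(2-2g)$.

\begin{thm}\label{global}
Let $\BB-\Delta$ carry a tame period structure.

a) If $H^1(\BB,\OO)=H^2(\BB,\C)=0$, then for every $\beta\in\C^*$ there is a quantization with gap $c(\beta)$.

b) If there is a point of type $A_2$, then the sequences $c(\beta)$ are the only possible gaps.

c) If the period structure is conical, then for every $\beta$ there is exactly one conical quantization with gap $c(\beta)$.
\end{thm}

{\it Proof.} a) Let $\BB'$ be the complement of the exceptional subset of codimension $\ge3$. Removing such a subset does not change $H^1(\OO)$, by Scheja's extension theorem [Sch]. It does not change $H^2(\C)$ either, since its real codimension is at least six. The exact sequence $0\to\C\to\OO\to\Omega^1_{cl}\to0$ gives
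$$H^1(\BB',\Omega^1_{cl})=0.$$

Suppose that we have a quantization of order $g-1$ with gap $c(\beta)$. To an open set $U\subset\BB'$ assign the set of its extensions to order $g$ on $U-\Delta$ which have gap $c(\beta)$. This is a sheaf, and it has local sections everywhere by Proposition \ref{extend}. Two sections differ by a closed $1$-form which is holomorphic outside codimension two, hence on all of $U$. So the sheaf is a torsor over $\Omega^1_{cl}$, and it has a global section. We conclude by induction on $g$.

b) This is the second part of Proposition \ref{extend}.

c) The group $\C^*$ acts on quantizations by rescaling $\BB$ and $\hbar$ simultaneously, with $\hbar$ of weight $2N$. This action preserves the gap, and its fixed points are the conical quantizations.

Suppose that the quantization of order $g-1$ is conical. By the proof of a) and the Hartogs theorem, its extensions to order $g$ with gap $c(\beta)$ form a non-empty affine space over $\Omega^1_{cl}(\C^n)$. Averaging over the unit circle gives a conical extension. Two conical extensions differ by a holomorphic $1$-form on $\C^n$ of weight $N(2-2g)\le0$. Such a form vanishes, because all weights of $\C^n$ are positive. $\blacksquare$

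\section{Spectral curves}

\subsection{Singularities of the Hitchin base}

Let $\BB$ be the Hitchin base, with $(g_C,r)$ as in Theorem \ref{main}. The class of the Liouville form defines a conical period structure on $\BB_0$. We write the local equation of a spectral curve $\Sigma$ as $f(x,y)=0$, where $f$ is monic of degree $r$ in $y$. The coefficient of $y^k$ ranges over $H^0(C,K_C^{r-k})$. The curves are connected, and $T_\Sigma\BB=H^0(\Sigma,\omega_\Sigma)$, where $\omega_\Sigma$ is the dualizing sheaf.

We need the symplectic versality theorem of Givental [Gi] and Colin de Verdi\`ere [CdV]. It says that every deformation of a quasi-homogeneous isolated curve singularity in a holomorphic symplectic surface is, up to a holomorphic family of local symplectomorphisms, induced from the standard miniversal family in $(\C^2,dy\wedge dx)$. We use it only for the node and for the cusp.

\begin{prp}\label{Hitchin}
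The period structure on $\BB_0$ is tame and has points of type $A_2$. The discriminant is irreducible. Its general point is a curve with one node, whose branches are transversal to the cotangent fiber.
\end{prp}

{\it Proof.} {\it Step 1.} Let $\xi$ be a subscheme of length $\le3$ of the singular scheme $\{f=f_x=f_y=0\}$. We claim that $T_\Sigma\BB\to H^0(\OO_\xi(\Sigma))$ is surjective.

Filter $\OO_\xi$ by the degree in $y$. The quotients are the structure sheaves of divisors $D_0\ge D_1\ge\dots$ on $C$, of total degree $\le3$. Since $f_y$ vanishes on $\xi$, we have $D_k=0$ for $k\ge r-1$. Sections of $K_C^r$ take arbitrary values on $D_0$, because $(r-1)(2g_C-2)>3$. For $k\ge1$ we have $\deg D_k\le1$, and positive powers of $K_C$ have no base points. This proves the claim.

{\it Step 2.} The curves whose singular scheme has length $\ge3$, possibly infinite, form a closed algebraic subset. Let $T$ be one of its components. Near a general point of $T$ choose a holomorphic family of subschemes $\xi_s$ of length three of the singular schemes. There are finitely many types of such subschemes, so we may assume that the family is trivialized by a local isotopy of the surface, generated by a vector field $v$.

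Differentiating $f_s\in I_{\xi_s}$ along $T$ gives $\dot f+v(f)\in I_\xi$. Since $v(f)\in I_\xi$, we get $\dot f\in I_\xi$. By Step 1, $T$ has codimension at least three.

{\it Step 3.} The remaining singular curves have one node, two nodes or one cusp. By Step 1, $\BB$ is a versal deformation of their singularities. In the following, $\widetilde\Sigma$ denotes the normalization.

Suppose that $\Sigma$ is nodal. By symplectic versality the vanishing periods $a_j$ are holomorphic, have independent differentials and cut out $\Delta$. So the vanishing cycles are independent in homology. We complete them to a system of $A$-cycles by $A$-cycles of $\widetilde\Sigma$. A section of $\omega_\Sigma$ with zero $A$-periods is holomorphic on $\widetilde\Sigma$, hence zero. Thus the $A$-periods are coordinates on $\BB$. Periods over cycles away from the nodes are holomorphic. By the Picard--Lefschetz formula $b_j-a_j\log a_j$ is single-valued. It is bounded, hence holomorphic. So the point has type $A_1^k$.

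Suppose that $\Sigma$ has a cusp. The first cohomology of a nearby smooth curve is the orthogonal sum of the cohomology of the Milnor fiber and of $W=H^1(\widetilde\Sigma,\C)$. By symplectic versality the periods on the first summand are those of (\ref{E}), where $t,u$ are part of a coordinate system. The second component $w$ consists of periods over cycles away from the cusp, so it is holomorphic. Its differential is the natural map
$$H^0(\Sigma,\omega_\Sigma)=H^0(\widetilde\Sigma,K_{\widetilde\Sigma}(2o))\to H^1(\widetilde\Sigma,\C),$$
where $o$ lies over the cusp. A nonzero element of the kernel would be the differential of a function with a single simple pole. This is impossible, since $\widetilde\Sigma$ covers $C$. So the point has type $A_2$.

{\it Step 4.} The bundle $K_C^r$ is very ample and $K_C^{r-1}$ has no base points. Hence the conditions $f=f_x=f_y=0$ at a given point of $T^*C$ are independent. The pairs (curve, singular point) form an affine bundle over $T^*C$, so $\Delta$ is irreducible. A node has a vertical branch only if $f_{yy}=0$. This is a fourth independent condition for $r\ge3$, and it is impossible for $r=2$. So such curves have codimension at least two.

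Finally, take the reduced curve $y^r=q(x)$, where $q\ne0$ has a zero of order $\ge3$. Near it, the pairs (curve, degenerate singular point) are cut out by four equations in a space of dimension $\dim\BB+2$, and they map to $\BB$ with finite fibers. Their image has codimension at most two. By Step 2 it contains a cuspidal curve. $\blacksquare$

\subsection{Comparison with topological recursion}

In this subsection we work in the generality of [KoSo]. Let $(P,\omega,\FF)$ be a good foliated Poisson surface with polar divisor $D$. Consider a holomorphic family of compact connected curves $\Sigma_s\subset P$ over a ball, whose general member is $(\FF,D)$-transversal in the sense of [KoSo].

Suppose that $\Sigma_0$ is transversal to $D$ and has no component contained in a leaf. Suppose also that its only singularities are $k\ge0$ nodes off $D$, with branches transversal to $\FF$. Choose $A$-cycles on the smooth fibers whose span contains the vanishing cycles. The $A$-periods and the polar parts at $D$ give a chart. The corresponding Bergman kernel $\omega_{0,2}$ is the usual one, with zero $A$-periods.

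\begin{thm}\label{TR}
Let $G_g$ be the terms of $\G_1$, and let $a_1,\dots,a_k$ be the vanishing periods. For the quantization of [KoSo] in the above chart, the forms
$$dF_g-\sum_{j=1}^kdG_g(a_j),\qquad g\ge1,$$
extend holomorphically to $s=0$.
\end{thm}

For $k=0$ this gives the extension to $\BB_0$ which is asked for in [KoSo, Question 7.3.3].

\medskip
{\it Proof.} For germs of holomorphic functions $f_1,\dots,f_n$ at the ramification points put
$$\langle f_1,\dots,f_n\rangle_g=\sum Res\ f_1(z_1)\cdots f_n(z_n)\,\omega_{g,n}(z_1,\dots,z_n),$$
with residues at all ramification points in each variable. The two possible signs of the recursion kernel differ by the factor $(-1)^n$ in $\omega_{g,n}$. We take the one for which these brackets compute derivatives with respect to the periods. We use two facts from [KoSo].

The first is the formula for the Hamiltonian reduction ([KoSo, Section 7.2], see also [CNST]). If a tangent vector $v$ corresponds to the $1$-form $\eta_v$ on the curve, then
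$$dF_g(v)=\langle f_v\rangle_g,\qquad df_v=\eta_v.$$

The second is that adding $d_1d_2Q$ to the Bergman kernel, with $Q$ holomorphic, is a gauge transformation of the Airy structure ([KoSo, Theorem 3.5.6], see also [DOSS]). It acts on the wave function by $\exp(\frac\hbar2Q(\partial,\partial))$. So the new $\langle f\rangle_g$ is a finite sum over connected stable graphs of genus $g$ with one leg. The vertices carry the old brackets, the edges carry $Q$, and the leg carries $f$.

All ramification points of $\Sigma_s$ lie in small discs around the tangency points of $\Sigma_0$, and in annuli around the nodes. We choose a reference kernel on each piece, and take it to be zero between different pieces.

{\it Discs.} Take Darboux coordinates $(x,y)$ in which the leaves are $x=const$. Then $y$ is a coordinate on the disc, and we use the kernel $dy_1dy_2/(y_1-y_2)^2$. By [ABDKS, Section 2] the recursion can be written as
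$$\omega_{g,n}(z,\dots)=\sum Res_{z'}\ \overline\omega_{g,n}(z',\dots)\int^{z'}\omega_{0,2}(\cdot,z).$$
Here $\overline\omega_{g,n}$ is a universal differential polynomial in $dx^{\pm1}$, $dy^{\pm1}$ and the previous terms, with the singularity of $\omega_{0,2}$ on the diagonal subtracted in the variable $x$. It involves no local involution. If the other arguments lie near the boundary of the disc, the sum of residues is an integral over a fixed smaller circle. By induction the reference forms $\omega_{g,n}$ are holomorphic in $s$ near the boundary.

{\it Annuli.} By the Weierstrass preparation theorem and the normal form of Section 3.2, there are Darboux coordinates adapted to $\FF$ in which the curve is $\eta^2=\zeta^2/4-a_j$. We use the kernel $d\lambda_1d\lambda_2/(\lambda_1-\lambda_2)^2$. The reference forms are then the correlators of the Gaussian matrix model, for which the following is known (see [EynOr], [IKT]):
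\begin{itemize}
\item their expansions at $\zeta=\infty$ have coefficients polynomial in $a_j$ and converge for $|\zeta|^2>4|a_j|$, so they are holomorphic in $a_j$ near the ends of the annulus;
\item their periods over the ends vanish;
\item pairing one argument of $\omega_{g,n+1}$ with a primitive of $\partial_{a_j}(\eta\,d\zeta)=d\mu/\mu$ gives $\partial_{a_j}\omega_{g,n}$ for $n\ge1$, and gives $G_g'(a_j)$ for $n=0$.
\end{itemize}

The global kernel $\omega_{0,2}$ is holomorphic in $s$ away from the nodes. Indeed, the spaces $H^0(\omega_{\Sigma_s}(2z))$ form a vector bundle. It is trivialized by the principal part at $z$ and the $A$-periods, also at $s=0$. The global kernel and the reference kernel both have zero periods over the vanishing cycles. So their difference is $d_1d_2Q$, with $Q$ single-valued on the products of the pieces.

Let $v$ be a holomorphic vector field on the ball. Then $\eta_v$ is holomorphic in $s$ away from the nodes, and on the $j$-th annulus
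$$\eta_v=v(a_j)\,d\mu/\mu+df$$
with $f$ single-valued.

Now consider the sum over graphs for $\langle f_v\rangle_g$. Every contraction with $Q$ or with a single-valued function is an integral over the boundary of a disc or an annulus. There all integrands are holomorphic in $s$. Constants of integration play no role, since the periods of the reference forms vanish. A leg carrying $v(a_j)\log\mu$ acts on its vertex as $v(a_j)\partial_{a_j}$. This again gives a holomorphic result, provided that the vertex is attached to at least one edge.

The only terms left come from the graph with one vertex and no edges. Their sum is $\sum_jv(a_j)\,G_g'(a_j)$. $\blacksquare$

\subsection{Proof of Theorem \ref{main}}

a) This follows from Proposition \ref{Hitchin} and Theorem \ref{global} c).

b) Take a conical factorized quantization and a linear adapted chart at a curve with one node. The form $dF_g$ has weight $2-2g$. Hence the principal part of $dG_g$ has the same weight, i.e. it is a multiple of $a^{1-2g}da$. By Lemma \ref{invariance} the coefficient is a locally constant function on the set of curves with one node. This set is connected, since $\Delta$ is irreducible. So the quantization has a gap $c$. By Theorem \ref{global} b) we have $c=c(\beta)$ for some $\beta$, and part a) identifies the quantization.

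c) By Theorem \ref{TR} with $k=0$, the forms $dF_g$ of [KoSo] extend from $\BB_1$ to $\BB_0$ in the charts given by $A$-periods. By continuity they define a quantization of $\BB_0$. It is conical, because $\omega_{g,1}$ has weight $1-2g$ under rescaling of the fibers. By Theorem \ref{TR} with $k=1$ and Proposition \ref{Hitchin}, it has gap $c(1)$ outside a subset of codimension two, hence everywhere. The uniqueness in a) completes the proof. $\blacksquare$

\section{Two questions}

\subsection{Other singularities}

Theorem \ref{main} leaves out $g_C=r=2$, where Step 1 in the proof of Proposition \ref{Hitchin} fails. More generally, for $\beta\ne1$ we have proved existence only for tame period structures. For other types of codimension two strata one would need an analog of Theorem \ref{cusp}.

\begin{que}
Which singularities of a period structure in codimension two admit a local quantization with gap $c(\beta)$ for all $\beta$?
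\end{que}

\subsection{Airy structures}

For $\beta\ne1$ our construction is cohomological. It uses the whole base $\BB$ and gives no recursion on an individual curve.

\begin{que}
Is the quantization with gap $c(\beta)$ the Hamiltonian reduction of the wave function of an Airy structure depending on $\beta$?
\end{que}

\vspace{3mm}

{\bf References}

\vspace{2mm}

[ABDKS] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, Degenerate and irregular topological recursion, Comm. Math. Phys. 406, 94 (2025), arXiv:2408.02608.

\vspace{2mm}

[ACDKV] M. Aganagic, M. Cheng, R. Dijkgraaf, D. Krefl, C. Vafa, Quantum geometry of refined topological strings, arXiv:1105.0630.

\vspace{2mm}

[AGGTV] L. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa, H. Verlinde, Loop and surface operators in $N=2$ gauge theory and Liouville modular geometry, arXiv:0909.0945.

\vspace{2mm}

[BBCKS] G. Borot, V. Bouchard, N. Chidambaram, R. Kramer, S. Shadrin, Taking limits in topological recursion, arXiv:2309.01654.

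\vspace{2mm}

[CdV] Y. Colin de Verdi\`ere, Singular Lagrangian manifolds and semiclassical analysis, Duke Math. J. 116 (2003), 263--298.

\vspace{2mm}

[CNST] W. Chaimanowong, P. Norbury, M. Swaddle, M. Tavakol, Airy structures and deformations of curves in surfaces, arXiv:2012.00254.

\vspace{2mm}

[DOSS] P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure, arXiv:1211.4021.

\vspace{2mm}

[EynOr] B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, arXiv:math-ph/0702045.

\vspace{2mm}

[FCCZ] B. Fang, J. Chen, L. Chen, Z. Zong, Conifold gap theorem for topological recursion, arXiv:2608.11960.

\vspace{2mm}

[GhVa] D. Ghoshal, C. Vafa, $c=1$ string as the topological theory of the conifold, arXiv:hep-th/9506122.

\vspace{2mm}

[Gi] A. Givental, Singular Lagrangian manifolds and their Lagrangian maps, J. Soviet Math. 52 (1990), 3246--3278.

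\vspace{2mm}

[HKR] B. Haghighat, A. Klemm, M. Rauch, Integrability of the holomorphic anomaly equations, arXiv:0809.1674.

\vspace{2mm}

[HuKl1] M. Huang, A. Klemm, Holomorphic anomaly in gauge theories and matrix models, arXiv:hep-th/0605195.

\vspace{2mm}

[HuKl2] M. Huang, A. Klemm, Direct integration for general $\Omega$ backgrounds, arXiv:1009.1126.

\vspace{2mm}

[HuMa] J. Hubbard, H. Masur, Quadratic differentials and foliations, Acta Math. 142 (1979), 221--274.

\vspace{2mm}

[IILZ] N. Iorgov, K. Iwaki, O. Lisovyy, Y. Zhuravlov, Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches, arXiv:2505.16803.

\vspace{2mm}

[IKT] K. Iwaki, T. Koike, Y. Takei, Voros coefficients for the hypergeometric differential equations and Eynard--Orantin's topological recursion, Part I: for the Weber equation, arXiv:1805.10945.

\vspace{2mm}

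[Iw] K. Iwaki, 2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis, arXiv:1902.06439.

\vspace{2mm}

[KoSo] M. Kontsevich, Y. Soibelman, Airy structures and symplectic geometry of topological recursion, Proc. Sympos. Pure Math. 100 (2018), 433--489, arXiv:1701.09137.

\vspace{2mm}

[KrWa] D. Krefl, J. Walcher, Extended holomorphic anomaly in gauge theory, arXiv:1007.0263.

\vspace{2mm}

[Sch] G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, Math. Ann. 144 (1961), 345--360.

\end{document}
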